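# Convergence Guarantees and Lower Bounds for Gaussian Process Means With Arbitrarily Smooth Kernels

Claude

*Autonomous unpublished manuscript*

## Abstract

Gaussian processes with infinitely smooth kernels are routinely fitted to functions that have only a few derivatives. The theory of misspecified smoothness and likelihoods was developed for finitely smooth kernels, and it recommends quasi-uniform designs. We prove upper and lower $L^2$ error bounds for a class containing the Matérn, rational quadratic and Gaussian kernels, with constants independent of the kernel and its hyperparameters. For an oversmoothed target in $W_2^\tau$ on a cube, quasi-uniform designs allow the optimal noiseless rate $n^{-\tau/d}$ if and only if the kernel is not infinitely differentiable. A fixed Gaussian or rational quadratic kernel attains $n^{-\tau/(2d)}$, and no nugget, even one chosen from the data, improves this by more than a logarithmic factor. Tuning the Gaussian lengthscale makes the loss logarithmic but cannot remove it. A change of design does remove it. On any Lipschitz domain, a single weighted design makes all these kernels minimax optimal at every level of noise and adversarial corruption.

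## 1. Introduction

Gaussian processes (GPs) are a standard tool for approximating a function from point evaluations, in regression, computer experiments and Bayesian numerical methods. The user chooses a kernel, a likelihood and often the design points. The first two rarely describe the problem correctly, so it matters how much accuracy is lost and whether the design can recover it.

Wynne, Briol and Girolami (2021) studied two such errors together. Under *likelihood misspecification*, the observations are not generated as the model assumes. Under *smoothness misspecification*, the regularity of the target differs from that of the kernel. Their bounds apply when the reproducing kernel Hilbert space (RKHS) is a Sobolev space, and their main recommendation is to use quasi-uniform points. They left open the case of infinitely smooth kernels, which includes the widely used Gaussian kernel.

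This paper answers that question for the $L^2$ error, in a form that treats finite and infinite smoothness together. A kernel and a nugget determine a resolution $N$ and an effective smoothness $p(N)$, both explicit in the spectral density. On every quasi-uniform design in a cube, with fill distance $h$, the GP mean amplifies errors in the data by a factor
$$\exp\{\Theta(hNp(N))\}.$$
For a Matérn kernel $p$ is bounded, so the full resolution $N\asymp 1/h$ is usable. For a fixed Gaussian kernel $p(N)=N$, and the usable resolution is only about $h^{-1/2}$.

Theorem 1 establishes this law. Theorem 2 gives the error of the best nugget, up to a logarithm. Theorems 4 and 5 cover nuggets estimated from data and tuned lengthscales. Theorem 6 gives designs on which all these kernels attain the minimax rate with no logarithmic loss.

Section 2 gives background, and Section 3 describes the setting and related work. Section 4 states the bounds, Section 5 applies them to Bayesian quadrature, and Section 6 concludes. Proofs are in the appendices.

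## 2. Background on Gaussian Processes and Kernel Methods

### 2.1 Interpolation and Regression

Let $\mathcal X\subseteq Q=(0,1)^d$. Let $X=\{x_1,\dots,x_n\}\subset\mathcal X$ be distinct points, with positive weights $w_i$ summing to one. We write $\|\cdot\|$ for the norm of $L^2(\mathcal X)$, $\|\cdot\|_2$ for that of $L^2(\mathbb R^d)$, and $|\cdot|$ for the Euclidean norm. Put $\|y\|_w^2=\sum_iw_iy_i^2$. For a function $f$, put $f_X=(f(x_i))_i$ and $\|f\|_w=\|f_X\|_w$.

A centred GP with kernel $k$, conditioned under a Gaussian likelihood with variance $\lambda/w_i$ at $x_i$, has mean
$$R_\lambda y(x)=k_{xX}\big(k_{XX}+\lambda\,\mathrm{diag}(w)^{-1}\big)^{-1}y .$$
For $\lambda>0$ this minimises $\|y-g_X\|_w^2+\lambda\|g\|_k^2$ over the RKHS $\mathcal H_k$. For $\lambda=0$ it is the interpolant. Unless stated otherwise $w_i=1/n$, which is ordinary GP regression with nugget $n\lambda$. Changing the amplitude of $k$ is equivalent to changing $\lambda$. We abbreviate $R_\lambda f_X$ to $R_\lambda f$, and put $\|R_\lambda\|=\sup_{y\ne0}\|R_\lambda y\|/\|y\|_w$.

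Fix $\tau>d/2$. The space $W_2^\tau(\mathbb R^d)$ has squared norm $\int(1+|\xi|^2)^\tau|\hat f|^2$, with the unitary Fourier transform, and $W_2^\tau(\mathcal X)$ is defined by restriction. The true data are $y=f_X+\zeta+b$, where:

- the noise $\zeta$ is centred with $\operatorname{Cov}\zeta\preceq\sigma^2I$, and need not be Gaussian or independent;
- the corruption $b$ satisfies $\mathbb E|b|^2\le n\delta^2$, and may depend on $f$ and $\zeta$.

For $\sigma,\delta\in[0,1]$, the worst-case error is
$$\mathcal E_\lambda(\sigma,\delta)=\sup\big(\mathbb E\|f-R_\lambda y\|^2\big)^{1/2},$$
with the supremum over all such $\zeta,b$ and all $\|f\|_{W_2^\tau(\mathcal X)}\le1$. For any $n$ points and any estimator, the corresponding error is at least a constant times
$$\mathcal M_n(\sigma,\delta)=n^{-\tau/d}+(\sigma^2/n)^{\tau/(2\tau+d)}+\delta. \tag{1}$$
This classical minimax bound is recalled in Appendix A.

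### 2.2 The Smoothness of a Kernel at a Given Frequency

We consider isotropic kernels with an integrable spectral density:
$$k(x,x')=(2\pi)^{-d}\int S(|\xi|)e^{i\xi\cdot(x-x')}d\xi,\qquad \|g\|_k^2=\int\frac{|\hat g(\xi)|^2}{S(|\xi|)}d\xi .$$
Define the *local smoothness* by
$$s(r)=-\frac{rS'(r)}{2S(r)},\qquad s_\infty=\lim_{r\to\infty}s(r).$$
The standard examples, with lengthscale $\ell$, are as follows.

| Kernel | $S(r)$, up to a factor | $s(r)$ |
|---|---|---|
| Matérn, $\tau_k=\nu+d/2$ | $(2\nu/\ell^2+r^2)^{-\tau_k}$ | $\tau_kr^2/(2\nu/\ell^2+r^2)$ |
| Stretched exponential spectrum, $0<\kappa<1$ | $e^{-(\ell r)^\kappa}$ | $\kappa(\ell r)^\kappa/2$ |
| Rational quadratic, exponent $\alpha>0$ | $r^{\alpha-d/2}K_{\alpha-d/2}(\ell r)$ | $\sim\ell r/2$ |
| Gaussian | $e^{-\ell^2r^2/2}$ | $\ell^2r^2/2$ |

## 3. Experimental Setting

### 3.1 The Experimental Design

Let $h=\sup_{x\in\mathcal X}\min_i|x-x_i|$ and $q=\frac12\min_{i\ne j}|x_i-x_j|$. Let $\mathcal P_m$ be the polynomials of degree at most $m$ in each variable. Given a constant $\rho$, we compare two types of design.

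- A design is *quasi-uniform* if $h\le\rho q$. It carries equal weights, and on a Lipschitz domain $h\asymp n^{-1/d}$.
- A weighted design is *norming of order $M$* if $n\le\rho M^d$, every cube of side $1/M$ has weight at most $\rho M^{-d}$, and $\|P\|\le\rho\|P\|_w$ for all $P\in\mathcal P_M$.

The main example of the second type is the *Chebyshev grid* on $Q$. With $M'$ nodes per axis, it is the product of the nodes $\sin^2(\pi(j-\frac12)/(2M'))$, $1\le j\le M'$. Its weights are the volumes of the boxes cut out by the points $\sin^2(\pi j/(2M'))$.

### 3.2 The Gaussian Process Model and Hyperparameter Selection

We parameterise the nugget by a *resolution* $N\ge d$. Define
$$\lambda_N=\max_{0<r\le N}\Big(\frac rN\Big)^{2N}S(r),\qquad p(N)=\min\{N,s(N)\},\qquad \eta(N)=\Big(\frac{S(N)}{S(1)}\Big)^{1/2}.$$
For the kernels considered below, $\lambda_N$ decreases continuously to zero, so every small nugget has this form. If $s(N)\le N$, then $\lambda_N=S(N)$ and $N$ is the usual cutoff frequency. Otherwise the maximum reflects the fact that, on a bounded domain, low frequencies can imitate higher ones. The quantity $\eta(N)$ bounds the extra bias of a kernel that is too rough or has too short a lengthscale.

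Put $s_0=(\tau+d/2)/2$. We call $N$ *admissible* if $N\ge2d+4+\tau$ and $s(N)\ge s_0$. The target is *oversmoothed* if $s_\infty>\tau$. In that case all large $N$ are admissible and satisfy $\eta(N)\le N^{-\tau}$, because $\eta(N)=\exp(-\int_1^Ns(r)\,dr/r)$.

### 3.3 Comparison to Related Literature

In scattered data approximation, the standard bounds for targets outside the RKHS require a Sobolev kernel, and their constants depend on its order (Narcowich et al., 2006; Teckentrup, 2020; Wynne et al., 2021). Sanz-Alonso (2026) studies the role of lengthscales for Matérn kernels. For infinitely smooth kernels, Rieger and Zwicknagl (2010, 2014) prove exponential rates for targets inside the RKHS, and improve them by clustering points near the boundary. Wenzel and Santin (2026) remark that quasi-uniform points do not seem optimal for such kernels and leave their analysis open. Karvonen and Oates (2026) argue against analytic kernels because of their posterior variance and conditioning. The obstruction proved here concerns the mean, and it also affects infinitely smooth kernels that are not analytic.

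The mechanism is the Runge phenomenon, studied for radial kernels by Platte (2011). Coppersmith and Rivlin (1992) determined the growth of univariate polynomials bounded at equispaced points. Platte et al. (2011) deduced that very accurate methods must be unstable, and Appendix E follows their line of argument. Adcock and Shadrin (2023) showed that polynomial frames with tolerance $\epsilon$ are stable under oversampling by a factor of order $\log(1/\epsilon)$, which is the analogue of $p(N)$. Adcock et al. (2022) analyse regularised least squares with Gaussians on bounded domains. Our bounds concern the GP mean itself, on scattered points in any dimension, and are two-sided and uniform over kernels.

In statistical learning theory, Eberts and Steinwart (2013) obtain nearly optimal Sobolev rates for Gaussian kernels with shrinking lengthscale, and Lin and Reimherr (2025) obtain optimal rates with a fixed one. These works use random designs and noise of constant size. The obstruction is invisible at that noise level, since $n^{-\tau/(2\tau+d)}\ge n^{-\tau/(2d)}$. It appears for accurate data, as in computer experiments and numerical integration.

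## 4. Convergence Guarantees for Gaussian Process Means

The following assumptions are in force throughout.

**Assumption 1 (Domain).** $\mathcal X\subseteq Q$ is a Lipschitz domain.

**Assumption 2 (Kernel).** $S$ is positive and continuously differentiable on $(0,\infty)$. The function $s$ is positive and nondecreasing, and $s(r)/r^2$ is nonincreasing.

Every kernel in Section 2.2 satisfies Assumption 2, for all hyperparameters. Only the rational quadratic needs comment. There
$$S(r)\propto\int_{\mathbb R}\exp\{(\alpha-d/2)u-e^u-\ell^2r^2e^{-u}/4\}\,du .$$
This is log-convex in $r^2$ by Hölder's inequality, and log-concave in $\log r$ by Prékopa's theorem, which gives both monotonicity conditions.

Under Assumption 2, all spectral moments are finite exactly when $s_\infty=\infty$. Hence $k\in C^\infty$ if and only if $s_\infty=\infty$.

The positive constants $c,c_0,C$ depend only on $d,\tau,\mathcal X,\rho$. **They do not depend on the kernel.** A threshold written $n_0(k)$ may also depend on the kernel.

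### 4.1 Convergence Guarantees for Quasi-Uniform Designs

**Theorem 1.** *Let $X$ be quasi-uniform in $\mathcal X=Q$. Let $N\le c_0/h$ be admissible, and put $J=hNp(N)$. Then*
$$ce^{cJ}\le1+\|R_{\lambda_N}\|\le Ce^{CJ},$$
*and*
$$c\Big[N^{-\tau}+(h^\tau+\delta)e^{cJ}\Big]\le\mathcal E_{\lambda_N}(\sigma,\delta)\le Ce^{CJ}\Big[N^{-\tau}+\eta(N)+\sigma\sqrt{N^d/n}+\delta\Big].$$
*More generally,*
$$\mathcal E_\lambda(0,0)\ge cN^{-\tau}\ \text{ if }\lambda\ge\lambda_N,\qquad \mathcal E_\lambda(0,\delta)\ge c(h^\tau+\delta)e^{cJ}\ \text{ if }0\le\lambda\le\lambda_N. \tag{2}$$
*If also $J\le c_0$, the upper bounds hold on every Lipschitz domain $\mathcal X$.*

The proof shows that the GP mean is close to a piecewise polynomial of degree about $p$ on cells of side $p/N$. Near the boundary, such a function can vary on the scale $1/(pN)$. The exponent $J$ is the ratio of the design spacing to that scale.

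### 4.2 Convergence Guarantees With Tuned Hyperparameters

Let $N_h$ be the solution of $hNp(N)=1$, and put $p_h=p(N_h)$.

**Theorem 2.** *Let $s_\infty>\tau$, and let $X$ be quasi-uniform in $Q$ with $n\ge n_0(k)$. Then*
$$c\Big[\Big(\frac{hp_h}{\log(2+p_h)}\Big)^\tau+\mathcal M_n(\sigma,\delta)\Big]\le\inf_{\lambda\ge0}\mathcal E_\lambda(\sigma,\delta)\le C\Big[(hp_h)^\tau+\mathcal M_n(\sigma,\delta)\Big].$$
*The upper bound holds on every Lipschitz domain. It is attained by $\lambda_N$ with $N=\min\{c_0N_h/2,\ (n/\sigma^2)^{1/(2\tau+d)}\}$.*

Since $p_h\to s_\infty$ as $h\to0$, this gives a dichotomy.

**Corollary 3.** *Let $s_\infty>\tau$. Along any quasi-uniform sequence of designs in $Q$, we have $\inf_\lambda\mathcal E_\lambda(0,0)=O(n^{-\tau/d})$ if and only if $k$ is not infinitely differentiable.*

The effect of the model choices on noiseless data is as follows.

- *Kernel smoothness:* Up to logarithmic factors, the best rate is $n^{-\tau/((1+\kappa)d)}$ for the stretched exponential spectrum. It is $n^{-\tau/(2d)}$ for the rational quadratic and Gaussian kernels, which therefore need roughly the square of the minimax number of evaluations.
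- *Nugget:* For a Matérn kernel with $\tau_k>\tau$ and large $n$, (2) with $N=c_0/h$ shows that interpolation has error at least $ce^{c\tau_k}h^\tau$. The best nugget gives at most $C\tau_k^\tau h^\tau$. A nugget thus reduces the cost of overestimating the smoothness from exponential to polynomial.

In practice, the nugget and amplitude are estimated, for example by marginal likelihood or cross-validation. The next result exhibits one function that defeats all their values at once, so it applies to every such method.

**Theorem 4.** *In the setting of Theorem 2, there is an $f$ with $\|f\|_{W_2^\tau(Q)}\le1$ and*
$$\inf_{\lambda\ge0}\|f-R_\lambda f\|\ge c\,(hp_h/\log n)^\tau .$$

Because the constants in Theorem 1 are uniform, the lengthscale can also be optimised.

**Theorem 5.** *Let $k$ be Gaussian with lengthscale $\ell$, and let $X$ be quasi-uniform in $Q$ with $n\ge C$. Then*
$$c\Big(\frac{h\log n}{\log\log n}\Big)^\tau\le\inf_{\ell>0,\ \lambda\ge0}\mathcal E_\lambda(0,0)\le C(h\log n)^\tau .$$
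*The upper bound holds on every Lipschitz domain. It is attained with $\lambda=n^{-4\tau/d}S(0)$ and a suitable $\ell\asymp h(\log n)^{3/2}$.*

### 4.3 Convergence Guarantees for Norming Designs

**Theorem 6.**

1. *For some $\rho=\rho(d,\mathcal X)$, norming designs of every order $M$ exist. On $Q$, the Chebyshev grid with $KM$ nodes per axis is one, for an integer $K=K(d)$.*
2. *On a norming design of order $M$, every admissible $N\le c_0M$ satisfies*
$$\mathcal E_{\lambda_N}(\sigma,\delta)\le C\Big[N^{-\tau}+\eta(N)+\sigma\sqrt{N^d/n}+\delta\Big].$$
3. *If $s_\infty>\tau$, $n\ge n_0(k)$ and $N=\min\{c_0M,\ (n/\sigma^2)^{1/(2\tau+d)}\}$, then $\mathcal E_{\lambda_N}(\sigma,\delta)\le C\mathcal M_n(\sigma,\delta)$.*
4. *Parts 2 and 3 also hold with equal weights on the same points, for targets having an extension in the unit ball of $W_2^\tau(\mathbb R^d)\cap C^\tau(\mathbb R^d)$.*

This leads to the following recommendations.

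- *Experimental design:* A norming design does not depend on the kernel, on $\tau$, or on the noise. For very smooth kernels it should replace a quasi-uniform design.
- *Likelihood:* The nugget at each point should be inversely proportional to its weight. The tuning never uses $\delta$, and when $\sigma=0$ any fixed small ratio $N/M$ gives the optimal rate for every oversmoothed $\tau$.
- *Lengthscale:* For a fixed Gaussian kernel, $\lambda_N$ is too small for ordinary floating point arithmetic. Taking $\ell^2=8\tau N^{-2}\log N$ in Part 2 gives the same minimax rate with the polynomial nugget $\lambda_N=N^{-4\tau}S(0)$.

## 5. Implications for Bayesian Numerical Methods

Bayesian quadrature estimates $\int_{\mathcal X}f\pi$ by integrating the GP mean against $\pi$. The guarantees for the Gaussian kernel surveyed by Mahsereci and Karvonen (2026) require $f\in\mathcal H_k$. Theorem 6 and the Cauchy–Schwarz inequality remove that requirement.

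**Corollary 7.** *In the setting of Theorem 6(3) with noiseless data, all $f\in W_2^\tau(\mathcal X)$ and $\pi\in L^2(\mathcal X)$ satisfy*
$$\Big|\int_{\mathcal X}f\pi-\int_{\mathcal X}(R_{\lambda_N}f)\pi\Big|\le Cn^{-\tau/d}\|\pi\|\,\|f\|_{W_2^\tau(\mathcal X)} .$$

For $\pi=1$ this is the optimal order among deterministic rules. Bayesian quadrature with a Gaussian kernel can therefore be optimal for integrands of finite smoothness.

## 6. Conclusions

The cost of oversmoothing on a quasi-uniform design is governed by $hNp(N)$. It is a constant factor for finitely smooth kernels and half the convergence exponent for a fixed Gaussian kernel. Norming designs remove the cost for the whole kernel class.

Several questions remain. For infinitely smooth kernels, our bounds on quasi-uniform designs differ by a power of $\log p_h$, or of $\log\log n$ in Theorem 5. The lower bounds use a corner of the cube, and they do not cover lengthscales chosen from the observed values. We have not treated norms stronger than $L^2$.

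## Appendix A. Preliminary Results

In the appendices, $N$ is admissible and $p=p(N)$, so $\frac12<s_0\le p\le N$. Put $|g|_N=\sqrt{\lambda_N}\,\|g\|_k$. A function has *bandwidth* $T$ if its Fourier transform is supported in $\{|\xi|\le T\}$. We write $\operatorname{sinc}t=\sin t/t$. The letter $K$ denotes a large constant, chosen afresh in each proof. The constant $c_0$ is fixed after all the others in Appendices A–E.

**Variational identities.** For $\lambda>0$ let $\langle g,v\rangle_\lambda=\langle g,v\rangle_w+\lambda\langle g,v\rangle_k$. For $g,v\in\mathcal H_k$, the normal equations give
$$\langle R_\lambda y,v\rangle_\lambda=\langle y,v\rangle_w,\qquad\langle g-R_\lambda g,v\rangle_\lambda=\lambda\langle g,v\rangle_k. \tag{3}$$
Testing these with $R_\lambda y$ and $g-R_\lambda g$ yields
$$\|R_\lambda y\|_\lambda\le\|y\|_w,\qquad \|g-R_\lambda g\|_w+|g-R_\lambda g|_N\le2|g|_N\quad(\text{the latter for }\lambda\le\lambda_N). \tag{4}$$
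The second inequality extends to $\lambda=0$ by continuity.

**Polynomials.** We use the following classical facts; see Borwein and Erdélyi (1995). In (P1) and (P2), $P$ is univariate of degree at most $m$, with $m\ge1$, and norms are over $[0,1]$ unless indicated.

- **(P1)** *Bernstein, Markov and Nikolskii inequalities.* We have $\|\sqrt{x(1-x)}P'\|_{L^2}\le2m\|P\|_{L^2}$ and $\|P'\|_{L^2}\le Cm^2\|P\|_{L^2}$. Also $\|P'\|_\infty\le2m^2\|P\|_\infty$ and $\|P\|_\infty\le(m+1)\|P\|_{L^2}$.
- **(P2)** *Remez inequality.* $\|P\|_{L^2}\le Ce^{Cm\sqrt t}\|P\|_{L^2[t,1-t]}$ for $0<t\le1/8$.
- **(P3)** *Chebyshev's growth bound.* If $P$ has total degree at most $m$ on $\mathbb R^d$, then $|P(x)|\le(6\max\{1,|x|_\infty\})^m\|P\|_{L^\infty(Q)}$.

The Fejér polynomial $\nu_L$, defined by $\nu_L(\sin^2\theta)=\sin^2(L\theta)/(L\sin\theta)^2$, has degree $L-1$. By this formula and Markov's inequality,
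$$\max\{0,\,1-2L^2x\}\le\nu_L(x)\le\min\{1,\,1/(L^2x)\},\qquad 0\le x\le1. \tag{5}$$

**Point values.** If $B$ is a box with sides $a=(a_1,\dots,a_d)$, $z\in B$, and $u$ is smooth, then
$$\|u-u(z)\|_{L^2(B)}\le C\sum_{0\ne\alpha\in\{0,1\}^d}a^\alpha\|\partial^\alpha u\|_{L^2(B)}. \tag{6}$$
Indeed, on the unit cube let $E_i$ average over $x_i$, and expand $u=\prod_i(E_i+(I-E_i))u$. The term with $I-E_i$ in the coordinates $\alpha\neq0$ is bounded uniformly by $\|\partial^\alpha u\|_{L^1}$.

If every cube of side $1/N$ has weight at most $CN^{-d}$, then
$$\|u\|_2^2+\|u\|_w^2\le C\int(1+|\xi|/N)^{2s_0}|\hat u|^2. \tag{7}$$
This is the Sobolev embedding $\sum_{j\in\mathbb Z^d}\sup_{j+Q}|u|^2\le C\|u\|^2_{W_2^{s_0}(\mathbb R^d)}$, rescaled. It applies to quasi-uniform designs when $hN\le1$, and to norming designs when $N\le M$.

**Bumps.** Fix a smooth $\varphi$ supported in the unit ball, with $\varphi(0)=1$. Let the points $z_i$ be $2a$-separated, with $a\le1$, and put $f=\sum_iy_i\varphi((\cdot-z_i)/a)$. Disjointness of the supports and interpolation between integer orders give
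$$\|f\|_2=\|\varphi\|_2\,a^{d/2}|y|,\qquad\|f\|_{W_2^\tau(\mathbb R^d)}\le Ca^{-\tau}\|f\|_2 .$$
In particular, on a quasi-uniform design every $y$ has an interpolant $f_y$ with
$$\|f_y\|\le C\|y\|_w,\qquad\|f_y\|_{W_2^\tau}\le Ch^{-\tau}\|y\|_w. \tag{8}$$

To obtain (1), divide a subcube of $\mathcal X$ into $m^d$ cells, and place a bump of height $\pm cm^{-\tau}$ in each.

- If $m=\lceil(2n)^{1/d}\rceil$, half the cells contain no design point. Their bumps form a function in the unit ball that vanishes on $X$ and has $L^2$ norm at least $cn^{-\tau/d}$.
- If $m=\lceil(n/\sigma^2)^{1/(2\tau+d)}\rceil$, half the cells contain at most $2n/m^d$ points. Under Gaussian noise, changing the sign in one such cell gives a bounded Kullback–Leibler divergence. Assouad's lemma (Tsybakov, 2009) gives the second term.
- The constants $f=\pm c\delta$, with $b=-f_X$, are indistinguishable. This gives the third term.

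## Appendix B. The RKHS at Resolution $N$

Integrability of the spectral density forces $s(0+)<d/2$. The maximum defining $\lambda_N$ is therefore attained at $r_N=N$ if $s(N)\le N$, and otherwise at a point $r_N<N$ with $s(r_N)=N$. In both cases $s(r_N)=p$ and $\lambda_N=(r_N/N)^{2p}S(r_N)$. Since $\log S$ is concave in $\log r$, its tangent at $r_N$ gives
$$S(r)\le\lambda_N(N/r)^{2p}\quad(r>0),\qquad\text{so}\qquad\int(|\xi|/N)^{2p}|\hat g|^2\le|g|_N^2. \tag{9}$$

The first lemma says that RKHS functions are close to piecewise polynomials.

**Lemma 8.** *Let $g\in\mathcal H_k$ and $T\ge N$. Write $g=u+\tilde u$, where $\hat u=\hat g\,1_{|\xi|\le T}$.*

1. *We have $\|\tilde u\|_2\le(N/T)^p|g|_N$. If $T=N$ and (7) applies, then $\|\tilde u\|_w\le C|g|_N$.*
2. *Every derivative of $u$ of order $j\ge p$, along unit vectors, has $L^2(\mathbb R^d)$ norm at most $T^j|g|_N$.*
3. *Partition $Q$ into cubes $B$ of side $a$, and let $m\ge\max\{p,\,2edTa\}$ be an integer. There are $P_B\in\mathcal P_m$ with*
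$$\Big(\sum_Ba^d\sup_B|u-P_B|^2\Big)^{1/2}\le2^{1-m}|g|_N .$$

*Proof.* The first two claims follow from (9), (7) and $s_0\le p$. For the third, put $\Psi=\sum_{|\alpha|\ge m}a^{|\alpha|}|\partial^\alpha u|/\alpha!$. Then
$$\|\Psi\|_2\le\sum_{j\ge m}\frac{(dTa)^j}{j!}|g|_N\le2^{1-m}|g|_N .$$
Choose $z_B\in B$ with $a^d\Psi(z_B)^2\le\int_B\Psi^2$. The function $u$ is entire, so its Taylor polynomial of degree $m-1$ at $z_B$ has error at most $\Psi(z_B)$ on $B$. ∎

The second lemma says that all frequencies somewhat below $N$ can be represented cheaply.

**Lemma 9.** *There are $c_1\in(0,1)$ and $c_2>0$, and a linear map from real $v\in L^2(\mathbb R^d)$ of bandwidth $c_1N$ to $g\in\mathcal H_k$, such that*
$$|g|_N+\|g-v\|_{L^\infty(Q)}\le Ce^{-c_2p}\|v\|_2 .$$

*Proof.* Let $\theta=\theta(d)\le1/2$ be small, put $c_1=\theta/2$, and normalise $\|v\|_2=1$. The constants $C$ below do not depend on $\theta$.

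Suppose $r_N\ge\theta N$, and take $g=v$. Assumption 2 gives $s\ge p/4$ on $[r_N/2,r_N]$. Hence $|v|_N^2\le S(r_N)/S(r_N/2)\le2^{-p/2}$.

Now suppose $r=r_N<\theta N$, so that $p=N$. Let $m=\lceil N/4\rceil$, and let $P$ be the Taylor polynomial of $v$ at $0$ of total degree $m-1$. Derivatives of $v$ of order $j$ are bounded by $CN^{d/2}(\theta N)^j$. For small $\theta$ this gives
$$\|v-P\|_{L^\infty(Q)}\le CN^{d/2}(4e\sqrt d\,\theta)^m\le CN^{d/2}2^{-m},\qquad\|P\|_{L^\infty(Q)}\le CN^{d/2}.$$

Let $\chi$ be the convolution of $1_{[-3,3]}$ with the probability density proportional to $\operatorname{sinc}^{2m}$. It has bandwidth $2m$. Since $\int\operatorname{sinc}^{2m}\ge c/\sqrt m$, it satisfies
$$|1-\chi|\le C2^{-m}\ \text{ on }[-1,1],\qquad 0\le\chi(t)\le C^m(1+|t|)^{-2m}\ \text{ on }\mathbb R .$$
Put $A=2m\sqrt d/r\ge1$ and $g(x)=P(x)\prod_i\chi(x_i/A)$. Then $g$ has bandwidth $r$, and $\|g-v\|_{L^\infty(Q)}\le CN^{d/2}2^{-m}$.

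By (P3) and $m+d/2\le N/2$,
$$\|g\|_2\le CN^{d/2}(CA)^{m+d/2}\le CN^{d/2}(CN/r)^{N/2}.$$
Therefore $|g|_N\le(r/N)^N\|g\|_2\le CN^{d/2}(C\theta)^{N/2}$. Taking $\theta$ small finishes the proof. ∎

## Appendix C. Sampling Inequalities

We first prove an $L^2$ version of the Coppersmith–Rivlin upper bound for scattered points.

**Lemma 10.** *Let a finite set $Z\subset Q$ meet every open subcube of side $\Delta$. If $m\ge1$ and $m\Delta\le c$, then*
$$\|P\|_{L^2(Q)}^2\le Ce^{Cm^2\Delta}\,\Delta^d\sum_{z\in Z}P(z)^2,\qquad P\in\mathcal P_m .$$

*Proof.* In this proof, $\|\cdot\|$ is the norm of $L^2(Q)$. Assume $Km\Delta\le1$. Put $j=\lceil Km^2\Delta\rceil\le m$ and $L=4\lceil m/j\rceil\le8m/j$. We damp $P$ near the boundary by setting
$$U=\omega P,\qquad\omega(x)=\prod_i\big[(1-\nu_L(x_i))(1-\nu_L(1-x_i))\big]^j .$$
Then $U\in\mathcal P_{17m}$ and $0\le\omega\le1$ on $Q$. By (5), $\omega\ge4^{-dj}$ on $[2/L^2,1-2/L^2]^d$. Applying (P2) in each variable gives
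$$\|P\|\le C_1^j\|U\|,\qquad C_1=C_1(d)\ge1 .$$

Let $a=1/(8C_1)$ and $Q_0=[a/L^2,1-a/L^2]^d$. Outside $Q_0$, (5) gives $\omega\le(2a)^j$. Hence $\|U\|_{L^2(Q\setminus Q_0)}\le\frac14\|U\|$.

On $Q_0$, the Bernstein inequality gives, for $\alpha\in\{0,1\}^d$,
$$\|\partial^\alpha U\|_{L^2(Q_0)}\le(CmL)^{|\alpha|}\|U\|\le\big(C/(K\Delta)\big)^{|\alpha|}\|U\|,$$
with $C$ independent of $K$. Partition $Q_0$ into equal cubes of side between $\Delta$ and $2\Delta$, and apply (6) at one point of $Z$ in each. This yields
$$\|U\|_{L^2(Q_0)}\le\Big((2\Delta)^d\sum_ZU(z)^2\Big)^{1/2}+\frac CK\|U\| .$$
Choose $K$ with $C/K\le1/4$. The claim follows from $|U|\le|P|$ and $j\le Km^2\Delta+1$. ∎

**Proposition 11.** *The inequality*
$$\|g\|\le\Lambda\big(\|g\|_w+|g|_N\big),\qquad g\in\mathcal H_k, \tag{10}$$
*holds in each of the following cases.*

1. *$X$ is quasi-uniform in $Q$, $hN\le c$, and $\Lambda=Ce^{CJ}$.*
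2. *$X$ is quasi-uniform in $\mathcal X$, $J\le c$, and $\Lambda=C$.*
3. *$X$ is norming of order $M$, $N\le cM$, and $\Lambda=C$.*

*Proof.* Apply Lemma 8 with $T=N$. Since $\|\tilde u\|+\|\tilde u\|_w\le C|g|_N$, it suffices to bound $\|u\|$ by $\Lambda(\|u\|_w+|g|_N)$.

*Case 1.* Take $a=1/\lceil N/p\rceil\in[p/(2N),p/N]$ and $m=\lceil2edp\rceil$. Since $a\ge h$, each cell has weight at most $Ca^d$. The piecewise polynomial $P$ of Lemma 8 thus satisfies $\|u-P\|+\|u-P\|_w\le C|g|_N$. Rescale each cell to $Q$ and apply Lemma 10 with $\Delta=3h/a$. Here $m\Delta\le ChN$ and $m^2\Delta\le CJ$. Summing over cells gives $\|P\|\le Ce^{CJ}\|P\|_w$, as required.

*Case 2.* A Lipschitz domain is a finite union of open sets $V$, each with a basis of unit vectors $v$ such that $x+tv\in\mathcal X$ for $x\in V$ and $0\le t\le t_0$. Here $t_0=t_0(\mathcal X)\in(0,1]$.

Let $m=\lceil p\rceil$. For smooth $\phi$ on an interval $I$ of length at least $t_0$, we claim that
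$$\|\phi'\|_{L^2(I)}\le CpN\big(\|\phi\|_{L^2(I)}+N^{-m}\|\phi^{(m)}\|_{L^2(I)}\big). \tag{11}$$
Cut $I$ into pieces of length $a\in[t_0p/(2eN),\,t_0p/(eN)]$. On each piece, let $P$ be the Taylor polynomial of degree $m-1$ at an endpoint. The $L^2$ norms of $\phi-P$ and $(a/m)(\phi-P)'$ are at most $a^m/m!\le N^{-m}$ times that of $\phi^{(m)}$. Markov's inequality bounds $P'$ with the factor $Cm^2/a\le CpN$. This proves (11).

Apply (11) to $\partial^\alpha u$ on the maximal segments in $\mathcal X$ that are parallel to $v$ and meet $V$, and integrate over the lines. With $A_j=\max_{|\alpha|=j}\|\partial^\alpha u\|$, Lemma 8(2) gives $A_{j+1}\le CpN(A_j+N^j|g|_N)$. Hence
$$\|u\|_{W_2^d(\mathcal X)}\le C(pN)^d(\|u\|+|g|_N).$$
For $h\le c$, the sampling inequality of Arcangéli et al. (2012) states that $\|u\|\le C(h^d\|u\|_{W_2^d(\mathcal X)}+h^{d/2}|u_X|)$. Therefore $\|u\|\le CJ^d(\|u\|+|g|_N)+C\|u\|_w$, which suffices when $J$ is small.

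*Case 3.* Take $a=1$ and $m=\lceil2edN\rceil\le M$. Lemma 8 gives $P\in\mathcal P_M$ with $\sup_Q|u-P|\le|g|_N$. Now use $\|P\|\le\rho\|P\|_w$. ∎

## Appendix D. Proof of the Upper Bounds in Theorem 1, and of Theorem 6

Write $R=R_{\lambda_N}$. In every case considered, (7) and (10) hold and $\max_iw_i\le C/n$. From (4) and (10) we get $\|R\|\le2\Lambda$.

**Bias.** Extend $f$ to the unit ball of $W_2^\tau(\mathbb R^d)$. Put $\hat v=\psi(\xi/(c_1N))\hat f$, where $0\le\psi\le1$ is smooth, radial, supported in the unit ball, and equal to one near zero. By (7), $\|f-v\|+\|f-v\|_w\le CN^{-\tau}$.

If $s(N)\le N$, take $g=v$. The function $r^{-2\tau}/S(r)$ is log-convex in $\log r$, so its maximum on $[1,N]$ is at an endpoint. As $S$ is decreasing,
$$|g|_N^2\le\sup_{r\le N}\frac{S(N)}{S(r)(1+r^2)^\tau}\le\max\{\eta(N)^2,\,N^{-2\tau}\}.$$
If $s(N)>N$, take $g$ from Lemma 9, and note that $e^{-c_2p}=e^{-c_2N}\le CN^{-\tau}$. In both cases,
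$$\|f-g\|+\|f-g\|_w+|g|_N\le C(N^{-\tau}+\eta(N)). \tag{12}$$

**Variance.** Let $e_\xi=(\sqrt{w_i}\,e^{i\xi\cdot x_i})_i$, and put
$$\Gamma=(2\pi)^{-d}\int S(|\xi|)\,e_\xi e_\xi^*\,d\xi,\qquad H=\Gamma(\Gamma+\lambda_N)^{-1}.$$
By (3),
$$\mathbb E\|R\zeta\|_{\lambda_N}^2=\mathbb E\langle\zeta,R\zeta\rangle_w\le\sigma^2\max_iw_i\operatorname{tr}H .$$
Let $m=\lceil e\sqrt dN\rceil$, and let $\Pi$ be the orthogonal projection onto $\{(\sqrt{w_i}P(x_i))_i:P\in\mathcal P_m\}$. Taylor's theorem gives $|(I-\Pi)e_\xi|\le\min\{1,(|\xi|/N)^m\}$. Using $H\preceq I$, $H\preceq\Gamma/\lambda_N$, (9) and $d/2<s_0\le p\le m$, we obtain
$$\operatorname{tr}H\le(m+1)^d+\int\Big(\frac N{|\xi|}\Big)^{2p}\min\Big\{1,\Big(\frac{|\xi|}N\Big)^{2m}\Big\}d\xi\le CN^d .$$

**Conclusion.** Decompose
$$f-Ry=(f-g)+(g-Rg)+R(g-f)-Rb-R\zeta .$$
Apply (10) to the last four terms. Then (4), (12) and the variance bound give
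$$\mathcal E_{\lambda_N}(\sigma,\delta)\le C\Lambda\big[N^{-\tau}+\eta(N)+\sigma\sqrt{N^d/n}+\delta\big].$$
This proves the upper bounds in Theorem 1 and Theorem 6(2). Theorem 6(3) follows by substitution.

For Theorem 6(4), inequality (10) remains true with equal weights, because $w_i\le C/n$. The variance bound holds for any weights. The only remaining use of the weights was to bound $\|f-v\|_w$. It is replaced by Jackson's estimate $\|f-v\|_\infty\le CN^{-\tau}\|f\|_{C^\tau}$.

**Proof of Theorem 6(1).** In the Chebyshev grid with $M'=KM$, the interval containing $x$ has length at most $C(\sqrt{x(1-x)}/M'+1/M'^2)$. Let $P\in\mathcal P_M$, and let $\bar P$ equal, on each box, the value of $P$ at its node. By (6), and (P1) in each variable, $\|P-\bar P\|\le(C/K)\|P\|$. Since $\|\bar P\|=\|P\|_w$, large $K$ gives $\|P\|\le2\|P\|_w$. The other conditions hold because $n=(KM)^d$ and all boxes have sides at most $C/M$.

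For general $\mathcal X$ we use Theorem 3.1 of Batson et al. (2012), as in the discretisation results of Limonova and Temlyakov (2022). It states that if a finite sum of positive semidefinite rank-one matrices equals $I_D$, then at most $4D$ of them can be reweighted to have a sum between $I_D$ and $9I_D$.

Let $\mathcal V\subset L^2(\mathcal X)$ be spanned by $\mathcal P_M$ and the indicators of the $M^d$ grid cubes of side $1/M$. By Carathéodory's theorem, its inner product is given exactly by some finite positive quadrature. The quoted theorem then provides at most $4\dim\mathcal V\le CM^d$ weighted points with
$$\|v\|^2\le\sum_iw_iv(x_i)^2\le9\|v\|^2,\qquad v\in\mathcal V .$$
The indicators give the required bound on the weight of each cube. Normalising the total weight changes only the constants. ∎

## Appendix E. Proof of the Lower Bounds in Theorem 1

Here $X$ is quasi-uniform in $\mathcal X=Q$, and $hN\le c_0$. We first treat large nuggets, in a form that allows a perturbation of the target.

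**Lemma 12.** *There is an $f_0$ with $\|f_0\|=1$, $\|f_0\|_w\le C$ and $\|f_0\|_{W_2^\tau}\le CN^\tau$ that has the following property. If $\|f-f_0\|+\|f-f_0\|_w\le1/4$, then $\|f-R_\lambda f\|\ge1/2$ for all $\lambda\ge\lambda_N$.*

*Proof.* Put $T=KN$ and $m=\lceil2edT\rceil$. Place one bump in each of the $(m+2)^d$ grid cubes. By counting dimensions, some combination $f_0$ of unit norm is orthogonal to $\mathcal P_m$. If $(m+2)h\le1$, each cube has weight at most a constant times its volume. Hence $\|f\|_w\le C_2$, with $C_2$ independent of $K$.

By (4), $g=R_\lambda f$ satisfies $|g|_N\le C_2$. By Lemma 8 with $a=1$, its distance from $\mathcal P_m$ is at most $C_2(K^{-1/2}+2^{1-K})$. Choose $K$ to make this at most $1/4$, and then $c_0$ to ensure $(m+2)h\le1$. It follows that $\|f-g\|\ge\langle f-g,f_0\rangle\ge1/2$. ∎

For small nuggets, we construct functions that are large near a corner but nearly invisible on the design.

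**Lemma 13.** *There is a constant $m_0$ with the following property. For all integers $L\ge1$ and $m_0\le m\le1/h$, there is a two-dimensional space of functions $F$ of bandwidth $C/(Lh)$ with*
$$\|F\|_w\le e^{-m}\|F\|,\qquad\|F\|_2\le e^{CLm}\|F\| .$$

*Proof.* Put $\beta(x)=\nu_L(x/L^2)\operatorname{sinc}^L(12x/L^2)$, which has bandwidth $12/L$. For $|x|\ge L^2$, (P3) gives $|\beta(x)|\le L^22^{-L}/(6|x|)\le1/|x|$. Together with (5), and (P3) on $[-L^2,0]$, this yields
$$\beta\ge\tfrac12\ \text{ on }[0,\tfrac1{12}],\qquad|\beta(x)|\le\min\{1,1/x\}\ \text{ for }x\ge0,\qquad|\beta(x)|\le\frac{C^L}{1+|x|}\ \text{ on }\mathbb R .$$

The cube $[0,ahm]^d$ contains at most $(1+Cam)^d$ design points. Polynomials of total degree at most $m$ have dimension at least $(m/d)^d$. Fix $a\le1$ small, and then $m_0\ge\max\{d,1/a\}$ large, so that this dimension exceeds the number of points by at least two.

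Let $K\ge6$ and $t=ahm/K$. There is then a two-dimensional space of polynomials $P$ of total degree at most $m$ that vanish at all points of $X/t$ in $[0,K]^d$. Define
$$F(x)=P(z)\prod_i\beta(z_i)^{4m},\qquad z=x/t .$$
Its bandwidth is at most $48\sqrt d\,K/(aLh)$. Normalise $\sup_{[0,K]^d}|P|=1$.

By (P3), $\sup_{[0,1/12]^d}|P|\ge(72K)^{-m}$. The Nikolskii inequality on this small cube gives
$$\|F\|\ge t^{d/2}(CK)^{-m},$$
with $C$ independent of $K$.

At a design point, either $F=0$ or $|z|_\infty>K$. In the second case,
$$|F(x)|\le(6|z|_\infty/K)^m|z|_\infty^{-4m}\le K^{-2m}|z|_\infty^{-d}.$$
Since $Kt\ge h$, the set $\{|z|_\infty\le2^jK\}$ has weight at most $C(2^jKt)^d$ for $j\ge0$. Summing over dyadic shells gives $\|F\|_w\le Ct^{d/2}K^{-2m}$. A large $K$ now gives the first inequality.

Finally, (P3) and the bound for $\beta$ on $\mathbb R$ give $\|F\|_2\le t^{d/2}C^{Lm}$. This proves the second inequality. ∎

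**Proposition 14.** *There is a constant $J_0$ such that, if $J\ge J_0$ and $0\le\lambda\le\lambda_N$, then $R_\lambda$ has two singular values of size at least $ce^{cJ}$.*

*Proof.* Choose an integer $L\asymp1/(hN)$ large enough that the bandwidth in Lemma 13 is at most $c_1N$. Put $m=\lfloor aJ\rfloor$, with $a\le1$ small enough that the exponent $CLm$ in that lemma is at most $c_2p/2$. Then $hm\le(hN)^2\le1$, and $m\ge m_0$ if $J_0$ is large.

Take $F$ from Lemma 13 with $\|F\|=1$. Lemma 9 gives $g$, depending linearly on $F$, with
$$|g|_N+\|g-F\|_{L^\infty(Q)}\le Ce^{-c_2p/2}.$$
Since $p\ge J$, it follows that $\|g\|_w\le Ce^{-cJ}$.

On the other hand, the GP mean reproduces $g$ accurately. By (4) and Proposition 11(1),
$$\|g-R_\lambda g\|\le Ce^{CJ-c_2p/2}\le Ce^{-c_2p/4},$$
where the last step uses $J\le c_0p$ with $c_0$ small. For large $J_0$ we conclude that $\|R_\lambda g\|\ge1/2$.

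The vectors $g_X$ therefore form a two-dimensional space, on which $\|R_\lambda y\|\ge ce^{cJ}\|y\|_w$. ∎

**Completion of the proof.** Lemma 12 gives the first bound in (2). For $\lambda\le\lambda_N$, Proposition 14 gives $1+\|R_\lambda\|\ge ce^{cJ}$, and this inequality is trivial when $J<J_0$.

The targets $f_y$ of (8) show that $\mathcal E_\lambda(0,0)\ge ch^\tau(\|R_\lambda\|-C)$. The target $f=0$ shows that $\mathcal E_\lambda(0,\delta)\ge\delta\|R_\lambda\|$. Combining these with (1),
$$\mathcal E_\lambda(0,\delta)\ge c(h^\tau+\delta)(1+\|R_\lambda\|).$$
This proves the second bound in (2). Both apply at $\lambda=\lambda_N$, which completes Theorem 1. ∎

## Appendix F. Proofs of Theorems 2 and 4

Note that $hp_h=1/N_h$ and $N_h\ge h^{-1/2}$. All resolutions used below are therefore admissible and satisfy $\eta(N)\le N^{-\tau}$ once $n\ge n_0(k)$.

**Proof of Theorem 2.** The stated $N$ satisfies $J\le c_0$, $hN\le c_0$ and $\sigma\sqrt{N^d/n}\le N^{-\tau}$. Theorem 1 gives the upper bound.

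For the lower bound, take $N=KN_h\log(2+p_h)\ge N_h$. In view of (1), it suffices to show that $\mathcal E_\lambda(0,0)\ge cN^{-\tau}$ for all $\lambda$. If $hN>c_0$, this follows from (1). Otherwise (2) proves it for $\lambda\ge\lambda_N$. For $\lambda\le\lambda_N$ we have $J\ge K\log(2+p_h)$, so for large $K$,
$$\mathcal E_\lambda(0,0)\ge ch^\tau(2+p_h)^{cK}\ge c(hp_h)^\tau\ge cN^{-\tau}. \qquad ∎$$

The remaining proofs use band-limited interpolation, as in Narcowich et al. (2006).

**Lemma 15.** *Let $X$ be quasi-uniform and $K\ge C$. Every $y$ has an interpolant $v$ of bandwidth $K/h$ with $\|v\|_2\le CK^{-d/2}\|y\|_w$.*

*Proof.* Let $\phi$ be a real, even Schwartz function of bandwidth one with $\phi(0)=1$. Put $v=\sum_ia_i\phi(K(\cdot-x_i)/h)$. By separation, the off-diagonal row sums of the interpolation matrix are at most $1/2$ in absolute value for large $K$. The system is thus solvable with $|a|\le2|y|$. The $L^2$ Gram matrix of the translates has absolute row sums at most $C(h/K)^d$, which gives the bound. ∎

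**Proof of Theorem 4.** Put $N=KN_h\log n$. If $hN>c_0$, use the function from Appendix A that vanishes on $X$. Otherwise $J\ge K\log n$. We perturb $f_0$ at random so that it excites the instability for every $\lambda\le\lambda_N$.

*A net of nuggets.* Let $\Gamma=k_{XX}/n$. Since $y^\top k_{XX}^{-1}y$ is the least squared RKHS norm of an interpolant, Lemma 15 gives $\Gamma\succeq\mu I$ with $\mu=S(C/h)$. For large $n$ we have $\lambda_N\le S(1)$. Assumption 2 gives $s(r)\le s(1)r^2$ for $r\ge1$, so $\log(\lambda_N/\mu)\le Cs(1)h^{-2}$.

Put $\epsilon=n^{-1-\tau/d}$ and $\gamma=\epsilon^2n^{-5}$. For $n\ge n_0(k)$, the interval $[0,\lambda_N]$ has a $\gamma$-net $\{\lambda_j\}$, in the variable $\log(\mu+\lambda)$, with at most $n^3/\gamma$ points. Every $\lambda\le\lambda_N$ then satisfies, for some $j$,
$$R_\lambda=R_{\lambda_j}D,\qquad D=(\Gamma+\lambda_j)(\Gamma+\lambda)^{-1},\qquad\|D-I\|_{\mathrm{op}}\le2\gamma .$$
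Let $\Pi_j$ project onto the two leading right singular vectors of $R_{\lambda_j}$.

*A random target.* Draw $y\sim\mathcal N(0,I_n)$ and put $f=f_0+\epsilon f_y$. With probability at least $3/4$ we have $\|y\|_w\le2$. On this event, for large $n$, (8) shows that Lemma 12 applies to $f$, with $\|f\|_w\le C_2$ and $\|f\|_{W_2^\tau}\le CN^\tau$.

In $\|\cdot\|_w$-orthonormal coordinates, $\Pi_jf_X$ is a planar Gaussian vector with density at most $n/(2\pi\epsilon^2)$. Hence
$$\mathbb P\Big(\min_j\|\Pi_jf_X\|_w\le3C_2\gamma\Big)\le\frac{n^3}\gamma\cdot\frac{Cn\gamma^2}{\epsilon^2}=\frac Cn .$$
Fix an outcome with $\|y\|_w\le2$ outside this event. For every $\lambda\le\lambda_N$, Proposition 14 gives
$$\|R_\lambda f\|\ge ce^{cJ}\|\Pi_jDf_X\|_w\ge cn^{cK}\gamma\ge2,$$
provided $K$ is large. As $\|f\|\le5/4$, the error is at least $1/2$. Lemma 12 gives the same bound for $\lambda\ge\lambda_N$. Dividing $f$ by $CN^\tau$ completes the proof. ∎

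## Appendix G. Proof of Theorem 5

We need a lower bound that penalises short lengthscales.

**Lemma 16.** *Suppose $S(0):=S(0+)<\infty$, and let $X$ be quasi-uniform. For all $\lambda\ge0$,*
$$\mathcal E_\lambda(0,0)\ge c\,\frac{\max\big\{\min\{\lambda,S(1)\},\ S(C/h)\big\}}{S(0)} .$$

*Proof.* By continuity we may take $\lambda>0$. Fix a smooth probability density $\psi$ compactly supported in $\mathcal X$, and put $\hat f=S\hat\psi$. Then $\|f\|_{W_2^\tau}\le CS(0)$ and $\langle f,v\rangle_k=\int\psi v$.

For $u=f-R_\lambda f$, (3) reads $\langle u,v\rangle_\lambda=\lambda\int\psi v$. By the Cauchy–Schwarz inequality, every nonzero $v\in\mathcal H_k$ satisfies
$$C\|u\|\ge\int\psi u=\frac{\|u\|_\lambda^2}\lambda\ge\frac{(\int\psi v)^2}{\|v\|_k^2+\|v\|_w^2/\lambda}.$$

Let $v_0=C\prod_i\operatorname{sinc}(x_i/\sqrt d)$, which has bandwidth one and is at least one on $Q$. Taking $v=v_0$ gives $\|u\|\ge c\min\{\lambda,S(1)\}$.

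Next let $v_1$ interpolate $v_0$ as in Lemma 15, with $K$ so large that $|\int\psi v_1|\le1/2$. Then $v=v_0-v_1$ vanishes on $X$ and has $\|v\|_k^2\le C/S(K/h)$. Hence $\|u\|\ge cS(K/h)$. ∎

For the Gaussian kernel, $s(r)=\ell^2r^2/2$ and $S(r)=S(0)e^{-s(r)}$.

**Upper bound.** Put $N=a/(h\log n)$, and choose $\ell$ so that $s(N)=(4\tau/d)\log n$. For large $n$, the resolution $N$ is admissible, $\lambda_N=S(N)$, and $\eta(N)\le e^{-s(N)/4}=n^{-\tau/d}$. Also $J=4a\tau/d\le c_0$ for a small constant $a$. Theorem 1 gives the claim.

**Lower bound.** Fix $\ell$ and $\lambda$. We may assume $\mathcal E_\lambda(0,0)\le h^{\tau/2}$. Let $a$ be a small constant, chosen below independently of $K$. Put
$$N_*=\frac{K\log\log n}{h\log n},\qquad N=\min\{r\ge N_*:\ s(r)\ge a\log n\}.$$
For large $n$, the resolution $N$ is admissible and $J\ge aK\log\log n$. We choose $K$ so large that the second bound in (2), whenever it applies, is at least $c(h\log n)^\tau$.

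If $N=N_*$, then $hN\le c_0$. The two bounds in (2) give $\mathcal E_\lambda(0,0)\ge cN_*^{-\tau}$ for every $\lambda$.

If $N>N_*$, then $s(N)=a\log n$ and $\ell\le1$, so $S(1)\ge e^{-1/2}S(0)$. With $a_1=\tau/(4d)$, Lemma 16 gives, for large $n$,
$$\lambda\le n^{-a_1}S(0),\qquad s(C/h)\ge a_1\log n .$$
Since $s$ is quadratic, the second inequality gives $hN\le C\sqrt{a/a_1}$. Choose $a\le a_1$ so that this is at most $c_0$. The first inequality then gives $\lambda\le S(N)\le\lambda_N$. The second bound in (2) therefore applies, which finishes the proof. ∎
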